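\documentclass[reqno]{amsart}
\usepackage[left=1.25in, right=1.25in]{geometry}
\usepackage{amssymb,mathrsfs,braket}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand\C{\mathscr{C}}
\newcommand\D{\mathscr{D}}
\newcommand\E{\mathscr{E}}
\newcommand\V{\mathscr{V}}
\newcommand\PA{\mathscr{P}}
\newcommand\QA{\mathscr{Q}}
\newcommand\FS{\mathfrak{F}}
\newcommand\mt{\mathsf{t}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title{Fourier duality of graphic quons: non-semisimple categories and a converse}
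\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a unitary modular tensor category, Liu showed that the $S$ matrix carries the quon of a graph on the sphere to the quon of the dual graph. We prove this Fourier duality for every modular category, without unitarity or semisimplicity, and for graphs on the boundary of any compact connected oriented 3-manifold with arbitrary ribbon graphs inside. It yields a self-duality for modified $6j$-symbols, and a MacWilliams identity for graph operators in every genus. We also prove a converse. We determine exactly which unitary fusion categories, given without a braiding, satisfy a Fourier duality on all handlebodies. Among those with no non-trivial grading, they are precisely the modular ones.
\end{abstract}

\maketitle

\section{Introduction}

The Fourier duality of quons compares an operation on pictures with an operation on vectors. A unitary modular tensor category (MTC) assigns to a graph $\Gamma$ on the sphere, with $n$ oriented edges, a vector $\ket{\Gamma}\in(\mathbb{C}^{Irr})^{\otimes n}$, its graphic quon. The coefficients of this vector are sums of absolute squares of spin networks. Liu proved in \cite[\S 6]{Liu19} that the dual graph $\hat\Gamma$ satisfies
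\begin{equation}\label{Equ:Liu}
\ket{\hat\Gamma}=S^{\otimes n}\ket{\Gamma},
\end{equation}
and he extended this to local graphs on the boundary of a handlebody. The cycle graph gives the Verlinde formula, and the tetrahedron gives the $6j$-symbol self-duality. His proof rests on the self-duality of the quantum double subfactor, due to Liu and Xu \cite{LiuXu}.

For quantum $SU(2)$, the identity goes back to Barrett \cite{Bar03}, who built on work of Roberts \cite{Rob95}; see also \cite{FNR07}. Barrett, Garc\'ia-Islas and Faria Martins identified the Fourier transform of a squared $SU(2)$ spin network in a closed 3-manifold with a Turaev--Viro observable \cite{BGM07}. Belletti and Yang applied the planar identity and its partial versions to volume conjectures \cite{Bel20,BelYan20}, and Hartman found a Virasoro analogue \cite{Har25}. Recently Liu and Ruan gave a new proof of the Liu--Xu theorem, again for unitary MTCs, and derived a generalized Verlinde formula \cite{LiuRua26}. To our knowledge, neither a non-semisimple form of \eqref{Equ:Liu} for general graphs nor a converse has appeared.

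In this paper, we address both. Let $\C$ be a modular category in the sense of Lyubashenko, over an algebraically closed field of any characteristic. The 1-quon space becomes $\V=\End(\mathrm{id}_{\C})$, on which Lyubashenko's transformation $S$ acts. A graph on the boundary of a 3-manifold $N$ is a special case of a shaded tangle $T$, and the dual tangle $\hat T$ generalizes the dual graph. The square of a spin network in the double of $N$ involves four copies of $N$. We allow an arbitrary ribbon graph $u_{ij}$ in each copy, and obtain a quon $\ket{T;u}\in\V^{\otimes n}$, see \S\ref{Sec:graphic}.

\begin{main}\label{Main:duality}
Let $\C$ be any modular category and $N$ any compact connected oriented 3-manifold. For every shaded tangle $T$ on $\partial N$ with $n\geq1$ discs, and every decoration $u=(u_{ij})_{i,j=0,1}$,
\[
\ket{\hat T;u^t}=S^{\otimes n}\ket{T;u},\qquad\text{where } (u^t)_{ij}=u_{ji}.
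\]
\end{main}

Liu's graph duality is the case in which $\C$ is unitary, $N$ is a handlebody and $u$ is empty. When $\C$ is not semisimple, ordinary spin networks with projective colors vanish, and modified traces take their place. For a connected planar graph with $n\geq 2$ edges we obtain
\begin{equation}\label{Equ:intro finite}
Y_{\hat\Gamma}(V_1,\dots,V_n)=\sum_{\vec U\in Irr^n}\Big(\prod_{e=1}^nS_{U_e}^{V_e}\Big)Y_\Gamma(U_1,\dots,U_n).
\end{equation}
Here $Y_\Gamma(\vec U)$ is the square of the modified spin network colored by the projective covers $P_{U_e}$, and $S_U^V$ is the modified value of the Hopf link colored by $U$ and $P_V$. For the tetrahedron this is a self-duality of modified $6j$-symbols. The transposition $u\mapsto u^t$ cannot be omitted in positive genus. For a unitary MTC it turns the duality into a MacWilliams identity for operators, see \S\ref{Sec:duality}.

The graphic quons on handlebodies are defined for every unitary fusion category $\C$, since no braiding is needed to evaluate them. We call a second unitary fusion category $\hat\C$ a \emph{Fourier dual} of $\C$, if some invertible matrix $F$ satisfies
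\begin{equation}\label{Equ:dual}
\ket{\hat\Gamma}_{\hat\C}=F^{\otimes n}\ket{\Gamma}_{\C}
\end{equation}
for all cellular graphs on all handlebodies. The case $\hat\C=\C$ is allowed. Let $\mu$ be the global dimension of $\C$, let $\C=\bigoplus_g\C_g$ be its universal grading, and put $\D=\bigoplus_g\C_g\boxtimes\C_g^{op}$. A \emph{projective braiding} of $\C$ is a natural isomorphism $b_{X,Y}:X\otimes Y\to Y\otimes X$ whose two hexagons commute, on homogeneous objects, up to scalars depending only on the degrees. These scalars cancel in $b\boxtimes b^{-1}$, which is therefore a braiding of $\D$.

\begin{main}\label{Main:converse}
For a unitary fusion category $\C$, the following are equivalent.
\begin{itemize}
\item[(1)] $\C$ has a Fourier dual.
\item[(2)] $\C$ has a projective braiding $b$, such that $(\D,b\boxtimes b^{-1})$ is a full braided $*$-subcategory of a unitary MTC of global dimension $\mu^2$.
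\end{itemize}
If $\C$ has no non-trivial grading, then they are equivalent to:
\begin{itemize}
\item[(3)] $\C$ has a braiding which makes it a unitary MTC.
\end{itemize}
Whenever $\C$ is a unitary MTC, every $F$ satisfying \eqref{Equ:dual} is $S$ up to a relabelling of the simple objects of $\hat\C$.
\end{main}

Thus a list of identities among absolute squares produces a braiding. The implication $(1)\Rightarrow(3)$ is false for graded categories, see Example \ref{Ex:twist}. Our converse assumes unitarity and uses every genus. We do not know whether the identities on the sphere already suffice.

Main Theorem \ref{Main:duality} is proved with the renormalized invariants of De Renzi, Gainutdinov, Geer, Patureau-Mirand and Runkel \cite{DGGPR}. The idea of doubling a 3-manifold comes from \cite{Rob95,BGM07}, and for the tetrahedron the link we use is a fundamental shadow link of Costantino and Thurston \cite{CosThu08}. The key step for Main Theorem \ref{Main:converse} is that Liu's surface algebra gives a complete set of numerical invariants of a subfactor planar algebra, see Theorem \ref{Thm:complete}. Invariant theory was used in a similar way for semisimple Hopf algebras by Datt, Kodiyalam and Sunder \cite{DKS03} and by Meir \cite{Mei17}.

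\section{Quons for modular categories}

In \S\S2--4, $\Bbbk$ is an algebraically closed field and $\C$ is a modular category over $\Bbbk$. This means a finite ribbon category whose transparent objects are direct sums of copies of $1$. Equivalently, the Hopf pairing $\omega$ of the coend $\mathcal{L}=\int^XX^*\otimes X$ is non-degenerate \cite{Lyu95,Shi19}. Let $Irr$ be the set of simple objects, and $P_U$ the projective cover of $U\in Irr$. Modular categories are unimodular, so
\[
\dim\hom(U,P_V)=\dim\hom(P_V,U)=\delta_{U,V}.
\]

\subsection{Renormalized invariants}

We use the following results from \cite[\S\S2--3]{DGGPR}.

\begin{itemize}
\item[(a)] The projective objects form a tensor ideal. It carries a modified trace $\mt_P:\End(P)\to\Bbbk$, unique up to a scalar, which is cyclic and compatible with partial traces. The induced pairing of $\hom(X,P)$ with $\hom(P,X)$ is non-degenerate.

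\item[(b)] The evaluation of $\C$-colored ribbon graphs extends to graphs with additional \emph{red} closed components. To evaluate a red component, open it and give it a variable color. This yields a morphism out of $\mathcal{L}$, which is composed with a fixed non-zero integral $\Lambda:1\to\mathcal{L}$. The red components can be treated in any order, and any strand can be slid over one of them. The values $\Delta_\pm$ of the red unknots with framing $\pm1$ are non-zero. We scale $\Lambda$ so that $\Delta_+\Delta_-=1$, and put $\kappa=\Delta_+$.

\item[(c)] Suppose a closed graph $G$ in $S^3$ has an edge with a projective color. Cutting this edge, evaluating and applying $\mt$ gives a scalar $F'(G)$ independent of the cut. If $G$ lies in a closed connected oriented 3-manifold $M$, presented by a red surgery link $L$ of signature $\sigma(L)$, then
\[
\tau(M,G):=\kappa^{-\sigma(L)}F'(L\cup G)
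\]
is an invariant of $(M,G)$ \cite[Theorems 3.3 and 3.8]{DGGPR}. We extend $\tau$ multiplicatively to disjoint unions.
\end{itemize}

\begin{notation}
For a projective $P$, a sum over $\alpha$ runs over a basis of $\hom(1,P)$. We write $\alpha^*\in\hom(P,1)$ for the dual basis, so that $\mt_P(\alpha\beta^*)=\delta_{\alpha,\beta}$.
\end{notation}

The next lemma is known, see \cite[\S4]{DGGPR} and \cite{CGHP}. We include a proof to fix the normalization.

\begin{lemma}[Cutting]\label{Lem:cut}
The modified trace can be scaled so that the following holds. Suppose a sphere in $M$ meets $G$ transversally, in strands whose tensor product $P$ is projective. Cut along the sphere and attach two balls containing the coupons $\alpha$ and $\alpha^*$, to obtain $(M',G_\alpha)$. Then
\[
\tau(M,G)=\sum_\alpha\tau(M',G_\alpha).
\]
\end{lemma}

\begin{proof}
Let $\phi_X\in\End(X)$ be the value of a strand with a red 0-framed meridian. It is natural in $X$. It is not identically zero, because $\omega$ is non-degenerate. Sliding over the meridian shows that the image of $\phi_X$ is transparent, hence a sum of copies of $1$. So $\phi$ vanishes on $P_U$ for $U\neq1$, and on $P_1$ it is a non-zero multiple of the composite $P_1\to1\to P_1$. The same is true of $\sum_\alpha\alpha\alpha^*$, and both are additive on direct sums. We scale $\mt$ so that $\phi_P=\sum_\alpha\alpha\alpha^*$ for all projective $P$.

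If the sphere does not separate, then $M$ is presented by a surgery link for $M'$ together with a 0-framed unknot around the strands. The formula for $\phi_P$ gives the claim. If it separates, then the surgery diagram splits into two parts with values $f:1\to P$ and $g:P\to1$. The claim is then the identity $\mt_P(fg)=\sum_\alpha\mt_P(f\alpha^*)\mt_P(\alpha g)$.
\end{proof}

\subsection{Quons and surgery}

\begin{definition}
The space of \emph{1-quons} is the space $\V=\End(\mathrm{id}_\C)$ of natural endomorphisms of the identity functor, and $\V^{\otimes n}$ is the space of \emph{$n$-quons}. For a projective $P$ and $f\in\End(P)$, we put $\braket{f|z}=\mt_P(fz_P)$.
\end{definition}

Let $P$ be a projective generator. Then $\V$ is the center of $\End(P)$, and $\mt_P$ is a non-degenerate trace on this algebra. So every cyclic family of linear functionals on the endomorphisms of projective objects equals $\braket{\,\cdot\,|z}$ for a unique $z\in\V$. This justifies the following definition.

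\begin{definition}
Let $K=K_1\cup\dots\cup K_n$, $n\geq1$, be an oriented framed link in a closed connected oriented 3-manifold $M$, and let $u$ be a ribbon graph disjoint from $K$. For endomorphisms $f_e$ of projective objects $P_e$, let $K(\vec f)$ be the link with color $P_e$ and coupon $f_e$ on $K_e$. We define $\ket{M,K,u}\in\V^{\otimes n}$ by
\[
\braket{f_1\otimes\dots\otimes f_n|M,K,u}=\tau(M,K(\vec f)\cup u).
\]
\end{definition}

For $z\in\V$, let $(Sz)_X$ be the value of a strand colored $X$ with a red, 0-framed, positively oriented meridian, where $z$ is applied to the variable color of the meridian. This defines Lyubashenko's transformation $S:\V\to\V$ \cite{Lyu95}.

\begin{example}\label{Ex:unitary}
Let $\C$ be a unitary MTC, and let $\delta^2=\sum_Xd(X)^2$. A red component is $\delta^{-1}$ times the Kirby color, $\mt=\delta^{-1}\mathrm{tr}$, and $\tau$ is the Reshetikhin--Turaev invariant with $\tau(S^3)=\delta^{-1}$. The basis of $\V$ dual to the identities $1_X$ is $\ket{X}=\delta\, d(X)^{-1}1_X$. In this basis $S$ is the unitary $S$ matrix.
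\end{example}

\begin{lemma}[Surgery]\label{Lem:surgery}
Let $\hat M$ be obtained from $M$ by surgery on $K$, and let $\hat K\subset\hat M$ be the link of positive 0-framed meridians of $K$. Let $\sigma$ be the signature of the trace of this surgery. Then
\[
\ket{\hat M,\hat K,u}=\kappa^{-\sigma}S^{\otimes n}\ket{M,K,u}.
\]
\end{lemma}

\begin{proof}
If $L$ presents $M$, then $L\cup K$ presents $\hat M$, and $\sigma(L\cup K)=\sigma(L)+\sigma$ by Novikov additivity. So it is enough to work with $F'$ in $S^3$, and to show that making one component $K_e$ red and moving $f_e$ to its meridian applies $S$ in the $e^{\rm th}$ factor.

Fix all other labels, cut $K_e$ open, and color it by an arbitrary object $X$. The value $z_X\in\End(X)$ of the resulting diagram is natural in $X$. By (c), the value of the original closed diagram is $\braket{f_e|z}$. The new diagram is a Hopf link with this open diagram tied into its red component. Evaluate that component last. By (b), the open diagram contributes $z$ on its variable color. Cutting the meridian, we find the value $\braket{f_e|Sz}$.
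\end{proof}

\section{Graphic quons}\label{Sec:graphic}

\subsection{Definitions}

Let $N$ be a compact connected oriented 3-manifold with boundary $\Sigma$.

\begin{definition}
A \emph{shaded tangle} $T$ with $n$ discs is a decomposition
\[
\Sigma=B\cup W\cup Q_1\cup\dots\cup Q_n
\]
into compact subsurfaces with disjoint interiors. The discs $Q_e$ are disjoint positively oriented squares $[0,1]^2$. Each meets the shaded part $B$ in its two vertical sides, and the unshaded part $W$ in its two horizontal sides. The \emph{edge} $e$ is the horizontal midline of $Q_e$, oriented to the right. The \emph{dual edge} $\hat e$ is the vertical midline, oriented upwards.

The \emph{dual tangle} $\hat T$ is obtained by exchanging $B$ and $W$, and rotating each square by $90^\circ$ so that $\hat e$ becomes its edge.
\end{definition}

Put $Q=\bigcup_eQ_e$. Take four copies $N_{ij}$ of $N$, $i,j\in\{0,1\}$, where the orientation of $N_{ij}$ is reversed if $i\neq j$. Glue them by identity maps along the parts of $\Sigma$ indicated on the left:
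\begin{equation}\label{Equ:four}
\vcenter{\xymatrix{N_{00}\ar@{-}[r]^{W\cup Q}\ar@{-}[d]_{B}&N_{10}\ar@{-}[d]^{B}\\N_{01}\ar@{-}[r]_{W\cup Q}&N_{11}}}
\qquad\qquad
\vcenter{\xymatrix{N_{00}\ar@{-}[r]^{W}\ar@{-}[d]_{B\cup Q}&N_{10}\ar@{-}[d]^{B\cup Q}\\N_{01}\ar@{-}[r]_{W}&N_{11}}}
\end{equation}
The result is a closed connected oriented 3-manifold $M_T$. Each square $Q_e$ has two images in $M_T$. They are joined along their vertical sides and form an annulus $A_e$. Its core $K_e$ consists of two copies of $e$. We frame $K_e$ by $A_e$, orient it by the copy of $e$ in $N_{00}$, and put $K_T=\bigcup_eK_e$.

\begin{definition}
A \emph{decoration} is a family $u=(u_{ij})$ of closed $\C$-colored ribbon graphs, possibly empty, with $u_{ij}$ in the interior of $N_{ij}$. The \emph{graphic quon} of $T$ is
\[
\ket{T;u}=\ket{M_T,K_T,u}\in\V^{\otimes n}.
\]
\end{definition}

\subsection{From graphs to graphic quons}

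Let $\Gamma\subset\Sigma$ be an oriented graph without isolated vertices, with edges $1,\dots,n$. Thickening the vertices to discs $B$ and the edges to squares gives a shaded tangle $T_\Gamma$. We call $\Gamma$ \emph{cellular} if all its faces are discs. In that case $\hat T_\Gamma=T_{\hat\Gamma}$, where $\hat\Gamma$ is the dual graph with edges $\hat e$.

Color the edges by projective objects $P_1,\dots,P_n$. For a vertex $v$, let $P_v$ be the tensor product of the adjacent colors in cyclic order, dualized according to the orientations. Let $D_j=N_{0j}\cup_\Sigma N_{1j}$ be the double of $N$, so that $D_1$ is $D_0$ with reversed orientation. For basis vectors $\alpha_v\in\hom(1,P_v)$, let $\Gamma_\alpha\subset\Sigma\subset D_0$ be the spin network with coupons $\alpha_v$, framed by $\Sigma$. Let $\Gamma_\alpha^*\subset D_1$ be its mirror image, with reversed edges and coupons $\alpha_v^*$.

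\begin{proposition}\label{Prop:square}
Summing over the basis vectors at all vertices, we have
\[
\braket{1_{P_1}\otimes\dots\otimes1_{P_n}|T_\Gamma;u}
=\sum_\alpha\tau(D_0,\Gamma_\alpha\cup u_{00}\cup u_{10})\,\tau(D_1,\Gamma^*_\alpha\cup u_{01}\cup u_{11}).
\]
\end{proposition}

\begin{proof}
The two images in $M_T$ of the disc of a vertex $v$ form a sphere. It meets $K_T$ in strands with tensor product $P_v$. Cutting along all these spheres leaves $D_0$ and $D_1$, each with a ball removed at every vertex. Now apply Lemma \ref{Lem:cut} to each sphere.
\end{proof}

Suppose that $\C$ is unitary, $N=H$ is a handlebody of genus $g$, $u$ is empty, and $\Gamma$ has $p$ vertices. Cut $H$ into balls along discs, insert an orthonormal basis and its adjoint on the two sides of each cut, and sum the products of the planar evaluations. Call the result $\langle\Gamma_\alpha\rangle_H$. By \cite[\S\S3 and 5]{Liu19}, the normalized quon of Liu is
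\begin{equation}\label{Equ:handlebody}
\ket{\Gamma}_\C=\delta^{p-n}\sum_{\vec X\in Irr^n}\sum_\alpha|\langle\Gamma_\alpha\rangle_H|^2\ket{\vec X},
\end{equation}
where $\vec X$ colors the edges and the $\alpha_v$ run over orthonormal bases. Lemma \ref{Lem:cut} gives $\tau(D_0,\Gamma_\alpha)=\delta^{g-1}\langle\Gamma_\alpha\rangle_H$, and $\alpha_v^*$ is $\delta$ times the adjoint of $\alpha_v$. Therefore
\[
\ket{T_\Gamma;\emptyset}=\delta^{2g-2+n}\ket{\Gamma}_\C.
\]
The factor is the same for $\Gamma$ and $\hat\Gamma$, so our quons extend his.

\section{Fourier duality}\label{Sec:duality}

\begin{proof}[Proof of Main Theorem \ref{Main:duality}]
Transposing the indices identifies $M_{\hat T}$ with the manifold glued as on the right of \eqref{Equ:four}, and it turns $u^t$ into $u$. We make this identification, which preserves the orientation.

Let $X$ be obtained from the $N_{ij}$ by gluing horizontally along $W$ and vertically along $B$ only. Its boundary has one torus for each $e$, made of the four copies of $Q_e$. On this torus let $\ell_e$ be the union of the copies of $e$ in $N_{00}$ and $N_{01}$. Let $m_e$ be the union of the copies of $\hat e$ in $N_{00}$ and $N_{10}$. We orient both curves by their parts in $N_{00}$.

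Cutting $M_T$ along the annuli $A_e$ gives $X$. So $X$ is the exterior of $K_T$, with framing longitudes $\ell_e$ and meridians $m_e$. These meridians are positive. Indeed, take coordinates in which $N_{00}=\{z\leq0\}$, $e$ points along the $x$-axis and $\hat e$ along the $y$-axis. Then $m_e$ passes under $K_e$ in the direction of increasing $y$, which agrees with the right-hand rule.

In the same way, $X$ is the exterior of $K_{\hat T}$ in $M_{\hat T}$, now with framing longitudes $m_e$ and unoriented meridians $\ell_e$. Hence $M_{\hat T}$ is the result of surgery on $K_T$, and $K_{\hat T}$ is the link of positive 0-framed meridians.

The exchange $N_{i0}\leftrightarrow N_{i1}$ reverses the orientation of $M_T$ and preserves each framed knot $K_e$ as a set. So the signature $\sigma$ of the trace of the surgery equals $-\sigma$, and it vanishes. The theorem follows from Lemma \ref{Lem:surgery}.
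\end{proof}

\subsection{Modified $6j$-symbols}

For $\vec U\in Irr^n$, put
\[
Y_{T,u}(\vec U)=\braket{1_{P_{U_1}}\otimes\dots\otimes1_{P_{U_n}}|T;u}.
\]
For $U,V\in Irr$, let $S_U^V$ be the value of $\tau$ on the positive 0-framed Hopf link in $S^3$ colored by $U$ and $P_V$. Modified traces of Hopf links were related to Lyubashenko's $S$ by Gainutdinov and Runkel \cite{GaiRun20}.

\begin{theorem}\label{Thm:finite}
For any modular category, any shaded tangle with $n\geq2$ discs and any decoration,
\[
Y_{\hat T,u^t}(\vec V)=\sum_{\vec U\in Irr^n}\Big(\prod_{e=1}^nS_{U_e}^{V_e}\Big)Y_{T,u}(\vec U).
\]
\end{theorem}

\begin{proof}
Take two parallel fibers of $S^2\times S^1$, with the product framing and opposite orientations. Color one by $U$ and call the other $K$. Let $\phi_U\in\V$ be the quon of $K$. By Lemma \ref{Lem:cut}, $\braket{f|\phi_U}$ is the trace of $f\in\End(P)$ acting on $\hom(U,P)$. So it vanishes for nilpotent $f$, and $\braket{1_{P_V}|\phi_U}=\delta_{U,V}$. Surgery on $K$ has signature zero and gives $S^3$, where the colored fiber and $\hat K$ form a positive 0-framed Hopf link. By Lemma \ref{Lem:surgery},
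\begin{equation}\label{Equ:Hopf}
\braket{1_{P_V}|S\phi_U}=S_U^V.
\end{equation}

Next fix all labels of $K_T$ but the $e^{\rm th}$. Since $n\geq2$, another component has a projective color. So the value $\varphi(X,f)$ of $\tau$ is defined for every object $X$ and every $f\in\End(X)$ placed on $K_e$, and it is cyclic. Factoring $f$ through its image gives $\varphi(X,f)=\varphi(\mathrm{Im}f,f|_{\mathrm{Im}f})$. Iterating, we see that $\varphi(X,f)=0$ when $f$ is nilpotent.

Every endomorphism of $P_U$ is a scalar plus a nilpotent, and a quon is determined by its pairings with these endomorphisms. It follows that
\[
\ket{T;u}=\sum_{\vec U\in Irr^n}Y_{T,u}(\vec U)\,\phi_{U_1}\otimes\dots\otimes\phi_{U_n}.
\]
Now apply Main Theorem \ref{Main:duality} and Equation \eqref{Equ:Hopf}.
\end{proof}

Take $N$ to be a ball and $u$ empty. By Proposition \ref{Prop:square}, $Y_{T_\Gamma,\emptyset}$ equals
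\[
Y_\Gamma(\vec U):=\sum_\alpha F'(\Gamma_\alpha)F'(\Gamma^*_\alpha),
\]
and we obtain Equation \eqref{Equ:intro finite}. These evaluations are planar, so they do not involve the braiding. For the tetrahedron, $F'(\Gamma_\alpha)$ is a modified $6j$-symbol in the sense of Geer, Patureau-Mirand and Turaev \cite{GPT11}, here with projective colors.

\begin{corollary}[Modified $6j$-symbol self-duality]
For any modular category, the squares $Y_\Gamma$ of the modified $6j$-symbols satisfy Equation \eqref{Equ:intro finite} with $n=6$, where $\Gamma$ is a tetrahedron and $\hat\Gamma$ is the dual tetrahedron.
\end{corollary}

\begin{example}
The dipole graph and its dual cycle give a Verlinde formula. For $n\geq2$,
\[
\sum_{a_1,\dots,a_n}\mt(a_1\cdots a_n)\,\mt(a_n^*\cdots a_1^*)=\sum_{\vec U\in Irr^n}\Big(\prod_{e=1}^nS_{U_e}^{V_e}\Big)\dim\hom(1,P_{U_1}\otimes\dots\otimes P_{U_n}).
\]
Here $a_e$ runs over a basis of $\hom(P_{V_{e+1}},P_{V_e})$, with indices modulo $n$, and $a_e^*$ is the dual basis with respect to $\mt$. If all $V_e$ equal a simple projective object $V$, then the left side is $\mt(1_V)^{2-n}\neq0$.
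\end{example}

\subsection{A MacWilliams identity}

Let $\C$ be a unitary MTC, and let $\mathcal{H}$ be the Reshetikhin--Turaev Hilbert space of a closed connected oriented surface $\Sigma$ \cite{Tur16}. Let $\Gamma\subset\Sigma$ be cellular, with $p$ vertices and $q$ faces. Color it by $\vec X\in Irr^n$ and by orthonormal basis vectors $\alpha$ at the vertices. Placed in the middle of $\Sigma\times[0,1]$, it defines an operator $A_{\vec X,\alpha}$ on $\mathcal{H}$. The dual graph defines operators $\hat A_{\vec Y,\beta}$ in the same way.

\begin{corollary}\label{Cor:MacWilliams}
For every operator $x$ on $\mathcal{H}$ and every $\vec Y\in Irr^n$,
\[
\delta^{q}\sum_\beta\Tr(x\hat A_{\vec Y,\beta})\,\hat A_{\vec Y,\beta}^\dagger
=\delta^{p}\sum_{\vec X\in Irr^n}\Big(\prod_{e=1}^nS_{X_e}^{Y_e}\Big)\sum_\alpha A_{\vec X,\alpha}\,x\,A_{\vec X,\alpha}^\dagger.
\]
\end{corollary}

\begin{proof}
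Let $N$ be a handlebody bounded by $\Sigma$. The graphs $u_{00},u_{11}$ define vectors $\xi,\eta\in\mathcal{H}$, and $u_{10},u_{01}$ define covectors $\lambda,\nu$. Such vectors and covectors span. A mirror image gives the adjoint operator. So by Proposition \ref{Prop:square}, the coefficients of $\ket{T_\Gamma;u}$ and $\ket{T_{\hat\Gamma};u^t}$ are
\[
\delta^p\sum_\alpha\lambda(A_{\vec X,\alpha}\xi)\,\nu(A_{\vec X,\alpha}^\dagger\eta)
\quad\text{and}\quad
\delta^q\sum_\beta\nu(\hat A_{\vec Y,\beta}\xi)\,\lambda(\hat A_{\vec Y,\beta}^\dagger\eta).
\]
Main Theorem \ref{Main:duality} gives the claim for the rank one operator $x=\nu(\,\cdot\,)\xi$, and these operators span.
\end{proof}

Multiplying by $x^\dagger$ and taking the trace relates the sums $\sum|\Tr(x\hat A)|^2$ and $\sum\Tr(AxA^\dagger x^\dagger)$. These are the analogues for anyons of the two weight enumerators of Shor and Laflamme \cite{ShoLaf97}. When all $Y_e=1$, the left side of the corollary is $\delta^q\Tr(x)1$. Without the transposition of $u$ it would be $\delta^qx$. So the transposition is necessary as soon as $\dim\mathcal{H}>1$.

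\section{Surface algebras as complete invariants}

From now on the ground field is $\mathbb{C}$. Let $\PA$ be a shaded subfactor planar algebra \cite{Jon99}, with Hilbert spaces $\PA_{k,\pm}$ attached to discs with $2k$ boundary points. Let $T$ be a tangle with a checkerboard shading on the boundary of a handlebody $H$, all of whose discs are labelled by elements of $\PA$. Cut $H$ into balls along discs, put dual bases on the two sides of each cut, and sum the products of the spherical evaluations. The result $Z_\PA(H,T)$ does not depend on the cuts. This is Liu's extension of $\PA$ to a surface algebra with sphere value $1$ \cite[\S2]{Liu19}, in its shaded form.

\begin{theorem}\label{Thm:complete}
Let $\PA,\QA$ be subfactor planar algebras, and let $\psi:\QA_{2,+}\to\PA_{2,+}$ be a linear map preserving the involution. Suppose that
\[
Z_\QA(H,T(y_1,\dots,y_n))=Z_\PA(H,T(\psi y_1,\dots,\psi y_n))
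\]
for all handlebodies $H$, all $n\geq0$ and all shaded tangles $T$ labelled by $y_e\in\QA_{2,+}$. Then $\psi$ extends to a $*$-isomorphism of planar algebras.
\end{theorem}

\begin{proof}
Consider shaded tangles $t$ on the sphere in which some discs are labelled by elements of $\QA_{2,+}$, and every other disc is declared an input or an output. Such a tangle defines a tensor $t_\QA$ in a tensor product of the spaces $\QA_{k,\pm}$ and their duals. After applying $\psi$ to the labels, it also defines a tensor $t_\PA$. These tensors have two properties.

First, their complex conjugates are the tensors of a single tangle of the same kind, for both planar algebras. This tangle is the mirror image of $t$, with adjoint labels and with inputs and outputs exchanged. Here we use that $\psi$ preserves the involution.

Second, a complete contraction of finitely many of them has the same value for $\PA$ and $\QA$. To see this, fill each sphere by a ball, and glue the balls along the contracted pairs of discs. We obtain a disjoint union of handlebodies carrying tangles labelled by 2-boxes. By the definition of $Z$, the contraction is the product of their partition functions.

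Contracting the identity tangle with itself gives $\dim\PA_{k,\pm}=\dim\QA_{k,\pm}$. Identify these Hilbert spaces by arbitrary unitaries, and let $\mathcal{U}$ be the product of all their unitary groups. It is a compact group.

Fix finitely many tangles $t$. By the first fundamental theorem of invariant theory \cite{Wey39}, the $\mathcal{U}$-invariant polynomials in the entries of the corresponding tensors and their conjugates are spanned by complete contractions. So they take the same values on $(t_\QA)$ and $(t_\PA)$. Invariant polynomials separate the orbits of a compact group. Hence the closed set of those $w\in\mathcal{U}$ with $w\cdot t_\QA=t_\PA$ for the chosen tangles is non-empty.

By compactness, a single $w$ works for all tangles. It commutes with all planar tangles, so it is an isomorphism of planar algebras. It extends $\psi$, since we may take for $t$ the identity tangle with a labelled input. It preserves the involution, which is determined by the inner product and the planar bilinear pairing.
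\end{proof}

\section{Modularity from Fourier duality}

\subsection{Fourier duals}

Let $\C$ be a unitary fusion category of global dimension $\mu=\delta^2$. We write $\C^{op}$ for the category with reversed morphisms and the same order of tensor products. Let
\[
\gamma=\bigoplus_{X\in Irr}X\boxtimes X^{op}
\]
be the Longo--Rehren algebra \cite{LonReh95}. Its planar algebra $\PA(\C)$ is the shaded planar algebra of the quantum double subfactor, with $\PA(\C)_{k,+}=\hom(1,\gamma^k)$. The algebra $\PA(\C)_{2,+}=\End(\gamma)$ is commutative, with basis $\beta_X=d(X)^{-1}1_{X\boxtimes X^{op}}$.

Let $\Gamma$ be a cellular graph with $n\geq1$ edges on the boundary of a handlebody $H$. For a planar algebra $\PA$, let $Z_\PA(\Gamma;x_1,\dots,x_n)$ be the partition function of $T_\Gamma$ with its discs labelled by $x_e\in\PA_{2,+}$. Following \cite{Liu19}, we put
\[
\ket{\Gamma}_\C=\sum_{\vec X\in Irr^n}Z_{\PA(\C)}(\Gamma;\beta_{X_1},\dots,\beta_{X_n})\ket{\vec X}.
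\]
This is the vector \eqref{Equ:handlebody}, and it gives the meaning of Equation \eqref{Equ:dual}. Recall that the dual of a shaded planar algebra is obtained by reversing the shading.

\begin{proposition}\label{Prop:planar}
A unitary fusion category $\hat\C$ is a Fourier dual of $\C$ if and only if $\PA(\C)$ is isomorphic to the dual of $\PA(\hat\C)$. The isomorphism can then be chosen to preserve the involution.
\end{proposition}

\begin{proof}
Put $\PA=\PA(\C)$, and let $\QA$ be the dual of $\PA(\hat\C)$. The tangle $T_{\hat\Gamma}$ is $T_\Gamma$ with reversed shading and rotated discs. So the one-string rotation $\FS:\PA(\hat\C)_{2,+}\to\QA_{2,+}$ satisfies
\[
Z_{\PA(\hat\C)}(\hat\Gamma;x_1,\dots,x_n)=Z_\QA(\Gamma;\FS x_1,\dots,\FS x_n).
\]
Invertible matrices $F$ correspond to linear bijections $\psi:\QA_{2,+}\to\PA_{2,+}$ by $\psi(\FS\beta_Y)=\sum_XF_{YX}\beta_X$. Under this correspondence, Equation \eqref{Equ:dual} reads
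\begin{equation}\label{Equ:psi}
Z_\QA(\Gamma;y_1,\dots,y_n)=Z_\PA(\Gamma;\psi y_1,\dots,\psi y_n).
\end{equation}
An isomorphism of planar algebras clearly satisfies \eqref{Equ:psi}.

Conversely, assume \eqref{Equ:psi}. The cycles of lengths two and three on the sphere show that $\psi$ preserves $\Tr(y_1y_2)$ and $\Tr(y_1y_2y_3)$, where $\Tr$ is the planar trace. As the trace is non-degenerate, $\psi$ is an algebra isomorphism, and $\psi(1)=1$. Both algebras are therefore commutative $C^*$-algebras, so $\psi$ preserves the involution. Let $E$ be the Temperley--Lieb 2-box other than $1$. The graph with one edge and two vertices has value $\Tr(yE)$, so $\psi(E)=E$.

It remains to verify the hypothesis of Theorem \ref{Thm:complete}. For the empty tangle both sides are $1$. Otherwise, take an arc in a region of $T$ with both ends on strings. Push one string along the arc until it nearly meets the other. Enclose the two nearby segments in a new disc, labelled by whichever of $1$ and $E$ reproduces the picture. This cuts the region along the arc, and it changes neither partition function, because $\psi$ fixes $1$ and $E$. After finitely many steps all regions are discs and no string is closed. The tangle is then $T_\Gamma$ for a cellular graph $\Gamma$, and \eqref{Equ:psi} applies.
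\end{proof}

\subsection{Braidings on a fiber product}

The universal grading $\C=\bigoplus_{g\in G}\C_g$ is faithful. Its trivial component $\C_1$ is generated by the objects $X^*\otimes X$, $X\in Irr$ \cite{GelNik08}. So $\gamma$ generates the fusion subcategory
\[
\D=\bigoplus_{g\in G}\C_g\boxtimes\C_g^{op}.
\]
Indeed, the subcategory generated by $\gamma$ contains $\C_1\boxtimes\C_1^{op}$ and meets every summand, and each summand is an indecomposable module over $\C_1\boxtimes\C_1^{op}$.

The category $\D$ is a fiber product. See Nikshych \cite{Nik18} for fiber products and for the classification of braidings by subcategories of the center. We need the following factorization. Below we omit the sign $\otimes$ between objects.

\begin{lemma}\label{Lem:factor}
Every braiding $c$ of $\D$ has the form
\[
c_{X\boxtimes Y,X'\boxtimes Y'}=b_{X,X'}\boxtimes b'_{Y,Y'},
\]
where $b$ and $b'$ are projective braidings of $\C$ and $\C^{op}$.
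\end{lemma}

\begin{proof}
Write $\E=\C^{op}$. The group $G$ is abelian, since $\D$ is braided.

\emph{Step 1: one degree is trivial.} Let $A\in\C_1$ be simple. For non-zero $X\in\C_h$ and simple $Y\in\E_h$, we have $c_{A\boxtimes1,X\boxtimes Y}=b^Y_{A,X}\boxtimes1_Y$ for an isomorphism $b^Y_{A,X}$. For simple $B\in\E_1$, the map $c_{A\boxtimes1,1\boxtimes B}$ is a scalar $s(B)$. The hexagon for $(X\boxtimes Y)(1\boxtimes B)$ and naturality give
\begin{equation}\label{Equ:scalar}
b^{Y'}_{A,X}=s(B)\,b^Y_{A,X}\quad\text{for every simple summand $Y'$ of $YB$.}
\end{equation}
Taking $Y'=Y$, we find $s(B)=1$ for every summand $B$ of $Y^*Y$. Taking $X=1$, we find that $s$ is multiplicative on summands of tensor products. Hence $s=1$ on all of $\E_1$.

Any two simple objects of $\E_h$ are related as in \eqref{Equ:scalar}, so $b^Y_{A,X}$ does not depend on $Y$. The same argument applies to the second Deligne factor. By the hexagon, $c_{A\boxtimes B,X\boxtimes Y}$ is then a pure tensor for all $A\in\C_1$, $B\in\E_1$, $X\in\C_h$ and $Y\in\E_h$.

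\emph{Step 2: arbitrary degrees.} Let $Y$ and $Y'$ be the sums of all simple objects of $\E_g$ and $\E_h$. Take a non-zero $X\in\C_g$ and a simple $X'\in\C_h$. We claim that
\[
r=c_{X\boxtimes Y,X'\boxtimes Y'}\in\hom(XX',X'X)\otimes\hom(YY',Y'Y)
\]
is a pure tensor. Let $R\subset\hom(XX',X'X)$ be the space obtained by applying linear functionals to the second factor of $r$. Define $\bar R\subset\hom(X'X,XX')$ from $r^{-1}$ in the same way. Put $v=c_{X^*\boxtimes Y^*,X'\boxtimes Y'}$. By the hexagon and Step 1,
\[
(v\otimes1)(1\otimes r)=c_{X^*X\boxtimes Y^*Y,X'\boxtimes Y'}=k\boxtimes k'
\]
for isomorphisms $k$ and $k'$. Solve this equation for $1\otimes r$ and for $1\otimes r^{-1}$, and apply functionals to the second factor. For all $a\in R$ and $\bar a\in\bar R$, we obtain morphisms $a'$ and $\bar a'$ with
\[
1_{X^*}\otimes a=(a'\otimes1_X)k,\qquad1_{X^*}\otimes\bar a=k^{-1}(\bar a'\otimes1_X).
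\]
Hence $1_{X^*}\otimes a\bar a=a'\bar a'\otimes1_X$ in $\End(X^*X'X)$. The left partial trace over $X^*$ shows that $a\bar a\in\End(X')\otimes1_X$. Since $X'$ is simple, $a\bar a$ is a scalar.

As $rr^{-1}=1$, this scalar is non-zero for some pair. That $\bar a$ is a monomorphism between objects of equal dimension, so it is invertible. Then $R\subset\mathbb{C}\bar a^{-1}$, which proves the claim.

\emph{Step 3: the second factor is constant.} Let $l(X,X')\subset\hom(YY',Y'Y)$ be the space obtained by applying functionals to the first factor of $r$. For simple $X'$ it is a line by Step 2. By naturality, $l(X_1\oplus X_2,X')$ contains $l(X_1,X')$ and $l(X_2,X')$. So this line does not depend on $X$. The same argument for the reverse braiding shows that, for simple $X$, it does not depend on $X'$.

Thus one line serves for all simple $X\in\C_g$ and $X'\in\C_h$. A generator of it defines a natural isomorphism $b'$ on $\E_g\times\E_h$. Then $c=b\boxtimes b'$ in these degrees, for a natural isomorphism $b$ on $\C_g\times\C_h$.

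Each hexagon for $c$, in three fixed degrees, is now an equality between two non-zero pure tensors of natural transformations. Their factors are proportional. So the hexagons for $b$ and $b'$ hold up to scalars depending only on the degrees.
\end{proof}

\begin{lemma}\label{Lem:commutative}
The algebra $\gamma$ is commutative for a braiding $c$ of $\D$ if and only if $c=b\boxtimes b^{-1}$ for a projective braiding $b$ of $\C$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:factor}, $c=b\boxtimes(b'')^{op}$ with $b''_{X,X'}:X'X\to XX'$ in $\C$. Consider the component of the multiplication of $\gamma$ from the summands $X',X$ to the summand $Z$. Up to a non-zero coefficient which is symmetric in $X$ and $X'$, it is $\sum_\alpha\alpha\boxtimes\check\alpha^{op}$. Here $\alpha$ and $\check\alpha$ run over bases of $\hom(X'X,Z)$ and $\hom(Z,X'X)$ which are dual under composition.

Composing with $c$ gives $\sum_\alpha\alpha b\boxtimes(b''\check\alpha)^{op}$. So $\gamma$ is commutative exactly when $\{\alpha b\}$ and $\{b''\check\alpha\}$ are dual bases for all $X,X',Z$. This is equivalent to $bb''=1$.
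\end{proof}

\subsection{The converse}

We use two known facts. Let $I$ be the right adjoint of the forgetful functor from the Drinfeld center $\mathcal{Z}(\hat\C)$ to $\hat\C$. The center is a unitary MTC of global dimension $(\dim\hat\C)^2$, and $I(1)$ is a commutative algebra in it.

\begin{itemize}
\item[(A)] The dual of $\PA(\hat\C)$ is the planar algebra of the algebra $I(1)\in\mathcal{Z}(\hat\C)$. Indeed, the bimodules over the Longo--Rehren algebra form the category $\mathcal{Z}(\hat\C)$ \cite{Izu00,Mug03}. It acts on the module category $\hat\C$ through the forgetful functor, and the dual algebra is the internal endomorphism algebra $I(1)$ of the object $1$.

\item[(B)] Let $A$ be a connected commutative Q-system in a unitary MTC $\mathscr{N}$, with $d(A)^2=\dim\mathscr{N}$. Then the $A$-modules form a unitary fusion category $\hat\C$, and there is a braided equivalence $\mathscr{N}\simeq\mathcal{Z}(\hat\C)$ which takes the algebra $A$ to $I(1)$ \cite[\S4]{DMNO}.
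\end{itemize}

\begin{proof}[Proof of Main Theorem \ref{Main:converse}]
$(1)\Rightarrow(2)$. By Proposition \ref{Prop:planar} and (A), the planar algebras of $\gamma$ and of $I(1)\in\mathcal{Z}(\hat\C)$ are $*$-isomorphic. Their loop values agree, so $\dim\hat\C=\mu$. Passing to the categories of projections, we obtain a fully faithful tensor $*$-functor $\D\to\mathcal{Z}(\hat\C)$ which takes the algebra $\gamma$ to $I(1)$. Pull back the braiding. Since $\gamma$ becomes commutative, the braiding is $b\boxtimes b^{-1}$ by Lemma \ref{Lem:commutative}. Finally $\dim\mathcal{Z}(\hat\C)=\mu^2$.

$(2)\Rightarrow(1)$. By Lemma \ref{Lem:commutative}, $\gamma$ is a connected commutative Q-system of dimension $\mu$ in a unitary MTC of dimension $\mu^2$. Let $\hat\C$ be given by (B). By (A), $\PA(\C)$ is isomorphic to the dual of $\PA(\hat\C)$, and Proposition \ref{Prop:planar} applies.

$(3)\Rightarrow(2)$, for any grading. If $b$ is a modular braiding, take the unitary MTC $\C\boxtimes\C^{op}$ with braiding $b\boxtimes b^{-1}$.

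$(2)\Rightarrow(3)$, for trivial grading. The two hexagon scalars of $b$ are constants, and both equal $b_{1,1}^{-1}$. After rescaling, $b$ is a braiding. Now $\D=\C\boxtimes\C^{op}$ has dimension $\mu^2$, so it is the whole MTC. If $X$ is transparent for $b$, then $X\boxtimes1$ is transparent in $\D$. Thus $b$ is non-degenerate, and it is unitary because the braiding of $\D$ is.

For the last statement, let $\C$ be a unitary MTC and let $F$ satisfy \eqref{Equ:dual}. By Main Theorem \ref{Main:duality},
\[
\ket{\hat\Gamma}_{\hat\C}=(FS^{-1})^{\otimes n}\ket{\hat\Gamma}_\C.
\]
Take for $\hat\Gamma$ the cycles of lengths two and three. As in the proof of Proposition \ref{Prop:planar}, the transpose of $FS^{-1}$ is a trace-preserving algebra isomorphism $\PA(\hat\C)_{2,+}\to\PA(\C)_{2,+}$. It matches the minimal projections and their traces $d(X)^2$, so it matches the vectors $\beta_X$. Therefore $FS^{-1}$ is a permutation matrix.
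\end{proof}

Rescaling $b$ as in the proof gives a necessary condition in the graded case too: if $\C$ has a Fourier dual, then its adjoint subcategory $\C_1$ is braided. The category $\C$ itself need not be.

\begin{example}\label{Ex:twist}
Multiply the associator of a unitary MTC by a $U(1)$-valued 3-cocycle of its universal grading group. The cocycle cancels in $\D$, and $\gamma$ is unchanged. So the twisted category has the same graphic quons, and it satisfies \eqref{Equ:dual} with $\hat\C=\C$ and the original matrix $S$. For instance, this applies to $\mathbb{Z}_3$-graded vector spaces with a non-trivial associator, a category with no braiding at all.
\end{example}

The proof of Theorem \ref{Thm:complete} needs contractions of arbitrary genus, and we have not been able to avoid them.

\begin{question}
Suppose a unitary fusion category with no non-trivial grading satisfies Equation \eqref{Equ:dual} for all connected graphs on the sphere. Must it be modular?
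\end{question}

\end{document}
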